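\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\newcommand{\D}{\mathbb D_t^{(\alpha )}}
\newcommand{\Db}{\mathbb D_t^{(\beta )}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\n}{\mathbf n}
\numberwithin{equation}{section}

\begin{document}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}
\title{Inverse Boundary Problem for Fractional Diffusion and Diffusion-Wave Equations with Time-Dependent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boundary measurements for a time-fractional equation of order $\alpha\in(0,1)\cup(1,2)$ are known to determine coefficients which do not depend on time. We prove uniqueness theorems for coefficients depending on all the variables. The Dirichlet-to-Neumann map determines the order, and the lower order coefficients up to a gauge transformation which, unlike that of the heat equation, cannot depend on time. It determines the density and the conductivity of an isotropic medium, if either the associated metrics are simple or, without any geometric assumption, the coefficients belong to a suitable Gevrey class in time.
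\end{abstract}

\section{Introduction}

An isotropic medium with memory, whose properties change with time, is modelled by the equation
\begin{equation}\label{iso}
\rho(t,x)\D u-\dv(\gamma(t,x)\nabla u)=0,\quad (t,x)\in Q=(0,T)\times\Omega .
\end{equation}
Here $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain with a smooth boundary, $\rho,\gamma>0$, and $\D$ is the Caputo-Dzhrbashyan derivative. We treat both slow diffusion ($0<\alpha<1$) and diffusion waves ($1<\alpha<2$).

All processes will start from rest. Let $\Sigma=(0,T)\times\partial\Omega$. We write $C_+^\infty$ (respectively $C_-^\infty$) for the smooth functions on $\overline Q$ or $\overline\Sigma$ vanishing near $t=0$ (near $t=T$), and continue them by zero to $t<0$ (to $t>T$). On $C_+^\infty$, for all the orders under consideration,
\begin{equation}\label{def}
\D u(t,x)=\frac1{\Gamma(2-\alpha)}\int\limits_0^\infty r^{1-\alpha}u_{tt}(t-r,x)\,dr .
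\end{equation}

Together with \eqref{iso} we study the general equation
\begin{equation}\label{gen}
Lu\equiv\D u-\B u=0,\qquad \B u=\dv(A\nabla u)+b\cdot\nabla u+cu,
\end{equation}
where $A,b,c\in C^\infty(\overline Q)$ are real, and the matrix $A$ is symmetric and positive definite on $\overline Q$. Let $\n$ be the outer unit normal and $\partial_\nu u=\n\cdot A\nabla u$. For $f\in C_+^\infty(\overline\Sigma)$, let $u\in C_+^\infty$ be the solution of \eqref{gen} with $u|_\Sigma=f$. The {\it Dirichlet-to-Neumann map} is
$$
\Lambda f=m\,\partial_\nu u|_\Sigma ,
$$
where $m\in C^\infty(\overline\Sigma)$ is a positive function, also regarded as unknown. For \eqref{iso} we take $\B=\rho^{-1}\dv\gamma\nabla$ and $m=\rho$, so that $\Lambda f$ is the flux $\gamma\,\n\cdot\nabla u$. The inverse problem is to find the order and the coefficients from $\Lambda$.

For coefficients independent of $t$, problems of this kind are well understood; see \cite{CNYY,KLLY,KOSY,LIY}. These works rest on eigenfunction expansions or the Laplace transform, and neither applies to a changing medium. The survey \cite{LY} points out a further obstacle: the usual derivation of Carleman estimates, and with it of special solutions, needs the Leibniz rule, which fails for $\D$. The known results on time-dependent coefficients concern an unknown function of $t$ alone \cite{FK}, coefficients independent of one spatial variable \cite{KY}, interior observations \cite{JZ}, or equations nonlocal also in $x$ \cite{Li}. To our knowledge, uniqueness from boundary data for a coefficient depending on all the variables has remained open even for $\B=\Delta+c(t,x)$.

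The closest earlier results concern the heat equation. There, lower order coefficients were determined in \cite{Is,CK}. Feizmohammadi \cite{Fe} determined $\rho$ and $\gamma$ assuming that the metrics $g(t)=A(t,\cdot)^{-1}$ are {\it simple}, that is, the domain is simply connected, its boundary is strictly convex, and there are no conjugate points.

We obtain the following results. For simple metrics, $\Lambda$ determines $\alpha$ and the boundary distances of each $g(t)$ (Theorem 1). If the principal part is the Laplacian, or corresponds to given simple metrics, and $\partial\Omega$ is connected, we describe all the operators having the same map $\Lambda$ (Theorem 2). For the equation \eqref{iso}, we prove uniqueness of $\alpha,\rho,\gamma$ either for simple metrics, or for arbitrary metrics under a Gevrey condition in $t$ (Theorem 3). The latter covers all smooth coefficients analytic in $t$, if $\alpha<1$, $n\ge2$, or if $\alpha<3/2$, $n\ge3$. We do not settle the case of leading coefficients subject to neither condition, nor that of measurements on a part of the boundary.

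Our construction has a parallel in Kochubei's treatment \cite{K} of the Cauchy problem for $1<\alpha<2$, which builds on \cite{EK,Ps}. There the absence of a maximum principle is overcome by Levi's iterations, controlled by the decay of the kernels outside the fractional light cone, and by the Green formula with the right-sided adjoint equation. That decay is the envelope of a family of exponentials:
\begin{equation}\label{env}
\inf_{\lambda>0}\exp\{\lambda t-\lambda^{\alpha/2}|x|\}=\exp\left\{-\sigma_\alpha(t^{-\alpha/2}|x|)^{\frac2{2-\alpha}}\right\},\quad\sigma_\alpha>0 .
\end{equation}
Like \cite{K}, we use Levi's method for the direct problem; for the inverse problem we work with the individual exponentials. Their advantage is that a solution and an adjoint solution have a bounded product, provided that the constant in the exponent is kept exactly. In \cite{K} this constant may be decreased, so we need a new estimate (Proposition 3). It gains the factor $\lambda^{-\alpha/2}$, while the failure of the Leibniz rule costs $\lambda^{\alpha-1}$. Thus the method works precisely for $\alpha<2$.

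Section 2 deals with the direct and adjoint problems. The exponential solutions are constructed in Section 3 and applied in Section 4. Section 5 is devoted to the equation \eqref{iso}.

\section{The Direct Problem}

{\bf 2.1. Levi's method.} The letter $C$ denotes positive constants independent of the large parameters $\lambda,\tau$ used below. Let $\mathcal H$ consist of those $w\in L^2(0,T;H^2\cap H_0^1(\Omega))$ for which, after continuation by zero to $t<0$, the distribution \eqref{def} belongs to $L^2((-\infty,T)\times\Omega)$. We give $\mathcal H$ the graph norm. Solvability in such spaces is known under weaker assumptions (see \cite{DL} and the references there); for smooth coefficients the proof is short.

\begin{prop}
The operator $L:\mathcal H\to L^2(Q)$ is an isomorphism. If $Lw\in C_+^\infty$, $w\in\mathcal H$, then $w\in C_+^\infty$.
\end{prop}

{\it Proof}. Freeze the coefficients at $t=s$. Since the principal part of $\B(s)$ is selfadjoint, the operator $z-\B(s)$ with the Dirichlet condition is invertible for large $z$ with $|\arg z|\le\pi\alpha/2$, and
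$$
|z|\|v\|_{L^2}+\|v\|_{H^2}\le C\|(z-\B(s))v\|_{L^2}
$$
uniformly in $s$. By the Plancherel and Paley-Wiener theorems, the Laplace multiplier $(p^\alpha-\B(s))^{-1}$ defines a uniformly bounded inverse $Y_s:L^2(Q)\to\mathcal H$ of $\D-\B(s)$. It is causal: the values of $Y_sF$ on $(0,t)$ depend only on those of $F$.

Divide $[0,T]$ into short intervals $I_j\ni s_j$, and put $w=\sum_jY_{s_j}(1_{I_j}\Psi)$. The equation $Lw=F$ becomes
$$
\Psi=F+K\Psi,\qquad K=\sum_j(\B(t)-\B(s_j))Y_{s_j}1_{I_j}.
$$
The operator $K$ is block triangular, with diagonal blocks of norm at most $1/2$. Hence $I-K$ has a bounded causal inverse. If $Lw=0$ and $w$ vanishes before $I_j$, the identity $w=Y_{s_j}(\B(t)-\B(s_j))w$ gives $w=0$ on $I_j$. This proves uniqueness.

For $F\in C_+^\infty$, we apply the bound for $L^{-1}$ to backward difference quotients and find by induction that $\partial_t^kw\in\mathcal H$ for all $k$. Elliptic regularity for $\B w=\D w-F$ then gives smoothness in $x$. $\qquad\blacksquare$

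\medskip
In particular, $\Lambda$ is well defined.

\medskip
{\bf 2.2. The adjoint problem.} Let $L^*$ be obtained from $L$ by replacing $t-r$ with $t+r$ in \eqref{def}, and $\B$ with its formal adjoint $\B^*$. The reflection $t\mapsto T-t$ turns $L^*$ into an operator of the form \eqref{gen}. For $u\in C_+^\infty$, $v\in C_-^\infty$, the fractional terms cancel in the Green formula:
\begin{equation}\label{green}
\int\limits_Q(uL^*v-vLu)\,dx\,dt=\int\limits_\Sigma\left(v\partial_\nu u-u\partial_\nu v+(b\cdot\n)uv\right)dS\,dt .
\end{equation}

Objects related to two equations will carry the indices 1 and 2. Put
$$
G(u,v)=\int\limits_\Sigma\left(\frac{m_1}{m_2}v\partial_{\nu_1}u-u\partial_{\nu_2}v+(b_2\cdot\n)uv\right)dS\,dt .
$$
If $\Lambda_1=\Lambda_2$, then
\begin{equation}\label{G}
G(u,v)=0\quad\text{whenever }\ L_1u=0,\ L_2^*v=0,\ u\in C_+^\infty,\ v\in C_-^\infty .
\end{equation}
To see this, apply \eqref{green} to $v$ and to the solution of the second equation with the same boundary values as $u$.

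\medskip
{\bf 2.3. Boundary values of the coefficients.} Let $\Pi(t)f$ solve $(\B(t)-c(t))e=0$, $e|_{\partial\Omega}=f$; this problem is uniquely solvable by the elliptic maximum principle. It is well known (see \cite{LU}) that $\mathcal N(t)=m\partial_\nu\Pi(t)$ is a classical pseudo-differential operator of order 1, smooth in the parameter $t$. Its principal symbol is $m(A\n\cdot\n)^{1/2}|\xi|$, the length being taken in the metric induced by $g(t)$ on $\partial\Omega$.

\begin{prop}
Let $\Lambda_1=\Lambda_2$.

{\rm(i)} If $A_1=A_2$, then $m_1=m_2$. If, in addition, $h\in C^\infty(\overline Q)$, $h|_\Sigma=0$, and $\B_2-e^{-h}\B_1e^h$ has order zero, then $\nabla h=0$ on $\Sigma$.

{\rm(ii)} For two equations \eqref{iso}, $\gamma_1=\gamma_2$ and $\nabla\gamma_1=\nabla\gamma_2$ on $\Sigma$.
\end{prop}

{\it Proof}. For $F\in L^2(\Omega)$, we have $\int_\Omega F\,\Pi(t)f\,dx=\int_{\partial\Omega}f\partial_\nu z\,dS$, where $z(t)\in H^2\cap H^1_0$ solves $(\B-c)^*z=F$. Differentiating in $t$ we get
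\begin{equation}\label{pois}
\|\partial_t^k\Pi(t)f\|_{L^2(\Omega)}\le C\|f\|_{H^{-1/2}},\quad k\le2 .
\end{equation}
Let $\chi\in C_0^\infty(0,T)$, $f\in C^\infty(\partial\Omega)$. Then $\|L(\chi\Pi f)\|_{L^2(Q)}\le C\|f\|_{H^{-1/2}}$. By Proposition 1 and the trace theorem,
$$
\|\Lambda(\chi f)-\chi\mathcal Nf\|_{L^2(0,T;H^{1/2})}\le C\|f\|_{H^{-1/2}} .
$$
Thus $\int\chi(\mathcal N_1-\mathcal N_2)\,dt$ is bounded from $H^{-1/2}$ to $H^{1/2}$, and its symbols of orders 1 and 0 vanish. As $\chi$ is arbitrary, $\mathcal N_1(t)-\mathcal N_2(t)$ has order $-1$ for each $t$. The principal symbols give $m_1=m_2$ in case (i), and $\gamma_1=\gamma_2$ on $\Sigma$ in case (ii). In both cases $m_1\partial_{\nu_1}=m_2\partial_{\nu_2}$.

In case (ii) put $e^h=(\gamma_2/\gamma_1)^{1/2}$. Then, in both cases, $\B_2$ differs by an operator of order zero from $e^{-h}\B_1e^h$ multiplied by a positive function. Therefore $z=e^{-h}\Pi_1f-\Pi_2f$ vanishes on $\partial\Omega$ and satisfies $|(\B_2-c_2)z|\le C|\Pi_1f|$. By \eqref{pois}, $\|z\|_{H^2}\le C\|f\|_{H^{-1/2}}$. Since
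$$
m_2\partial_{\nu_2}z=(\mathcal N_1-\mathcal N_2)f-m_2(\partial_{\nu_2}h)f,
$$
multiplication by $\partial_{\nu_2}h$ is bounded from $H^{-1/2}$ to $H^{1/2}$. Hence $\partial_{\nu_2}h=0$. $\qquad\blacksquare$

\section{Exponential Solutions}

{\bf 3.1. A weighted estimate.} For large $\lambda>0$, denote
$$
\beta=\alpha/2,\quad\kappa=\lambda^\beta,\quad\varepsilon=\kappa/\lambda,\quad\Phi(t,x)=\lambda t+\kappa\varphi(t,x).
$$
The real function $\varphi$ may depend on $\lambda$, but stays in a bounded subset of $C^\infty(\overline Q)$. Note that $\beta<1$ and $\varepsilon\to0$. We write $|\xi|_g^2=A\xi\cdot\xi$, and $\|\cdot\|$ for the $L^2$-norm.

\begin{prop}
Suppose that $|\nabla\varphi|_g\ge1/2$ and $|\nabla\Phi|_g\le(\Phi_t)^\beta+1$. Then, for large $\lambda$ and all $w\in C_+^\infty$ with $w|_\Sigma=0$,
\begin{equation}\label{en}
\kappa\|e^{-\Phi}w\|\le C\|e^{-\Phi}Lw\| .
\end{equation}
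\end{prop}

{\it Proof}. We may assume $w$ real. Let us show first that, for a smooth symmetric positive definite matrix $M(t,x)$, a real vector function $U\in C_+^\infty$, each $x$, and large $\lambda$,
\begin{equation}\label{co}
\int\limits_0^Te^{-2\Phi}\,M\Db U\cdot U\,dt\ge\int\limits_0^T\left((\Phi_t)^\beta-1\right)e^{-2\Phi}\,MU\cdot U\,dt .
\end{equation}
We use the Marchaud form \cite{SKM}
$$
\Db U(t)=\int\limits_0^\infty(U(t)-U(t-r))\,\mu(dr),\qquad\mu(dr)=\frac{\beta\,r^{-1-\beta}dr}{\Gamma(1-\beta)},
$$
for which $\int(1-e^{-rp})\,\mu(dr)=p^\beta$, $p>0$.

Choose $C_0$ such that $|M^{1/2}(t)M^{-1/2}(s)|\le e^{C_0|t-s|}$. Continue $E=\Phi-C_0t$ to a $C^1$-function of $t\in\mathbb R$, linear on each side of $[0,T]$. With $V=e^{-\Phi}M^{1/2}U$, we have
$$
e^{-2\Phi(t)}M(t)(U(t)-U(t-r))\cdot U(t)\ge|V(t)|^2-\tfrac12e^{E(t-r)-E(t)}\left(|V(t)|^2+|V(t-r)|^2\right).
$$
The integral of the right-hand side over $(0,T)$ is at least
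$$
\int\limits_0^T\left[1-\tfrac12e^{-(E(t)-E(t-r))}-\tfrac12e^{-(E(t+r)-E(t))}\right]|V(t)|^2dt .
$$
The two increments of $E$ and the number $r\Phi_t(t)$ are all at least $\lambda r/2$, and they differ by at most $C(r+\kappa r^2)$. So the expression in brackets is at least
$$
1-e^{-r\Phi_t(t)}-C(r+\kappa r^2)e^{-\lambda r/2}.
$$
Its integral against $\mu$ equals $(\Phi_t)^\beta-O(\varepsilon)$, which proves \eqref{co}.

Now replace $\Phi$ by $\Phi-K\varphi$, where $K$ is a large constant. The norms in \eqref{en} are replaced by equivalent ones, $(\Phi_t)^\beta$ changes by $o(1)$, and $|\nabla\Phi|_g$ decreases by at least $K/2$. Hence we may assume that $(\Phi_t)^\beta-1-|\nabla\Phi|_g\ge K/4$.

Let $p=\Db w$, so that $p|_\Sigma=0$ and $\D w=\Db p$. By \eqref{co} with $M=1$ and the Cauchy inequality, $\kappa\|e^{-\Phi}w\|\le2\|e^{-\Phi}p\|$. Integration by parts in $x$ gives
\begin{multline*}
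\int\limits_Qe^{-2\Phi}p\,Lw\,dx\,dt=\int\limits_Qe^{-2\Phi}\Big[p\,\Db p+A\,\Db\nabla w\cdot\nabla w\\
-2p\,A\nabla w\cdot\nabla\Phi-p(b\cdot\nabla w+cw)\Big]dx\,dt .
\end{multline*}
We apply \eqref{co} to the first two terms, and bound the third by $|\nabla\Phi|_g(p^2+|\nabla w|_g^2)$. The right-hand side is then at least
$$
(K/4-C)\int\limits_Qe^{-2\Phi}(p^2+|\nabla w|_g^2)\,dx\,dt,
$$
with $C$ independent of $K$. For large $K$ we get $\|e^{-\Phi}p\|\le\|e^{-\Phi}Lw\|$, and \eqref{en} follows. $\qquad\blacksquare$

\medskip
{\bf 3.2. A substitute for the Leibniz rule.} Put $\Theta=\Phi/\lambda=t+\varepsilon\varphi$.

\begin{prop}
For each $J$, uniformly on $\overline Q$ and for $a\in C_+^\infty$ in bounded subsets of $C^\infty(\overline Q)$,
\begin{equation}\label{leib}
e^{-\Phi}\D(e^\Phi a)=\sum_{j=0}^{J-1}\lambda^{\alpha-j}P_ja+O(\lambda^{\alpha-J}).
\end{equation}
Here $P_j$ are differential operators in $t$ with coefficients bounded in $C^\infty(\overline Q)$, $P_0=(\Theta_t)^\alpha$, and $P_1-\alpha(\Theta_t)^{\alpha-1}\partial_t$ has order zero.
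\end{prop}

{\it Proof}. We have $(e^\Phi a)_{tt}=\lambda^2e^\Phi\tilde a$ with
$$
\tilde a=\Theta_t^2a+\lambda^{-1}(2\Theta_ta_t+\Theta_{tt}a)+\lambda^{-2}a_{tt}.
$$
Continue $\varphi$ to $t<0$ with bounded derivatives, and substitute $\sigma=\Theta(t)-\Theta(t-r)$ in \eqref{def}. The left-hand side of \eqref{leib} becomes
$$
\frac{\lambda^2}{\Gamma(2-\alpha)}\int\limits_0^\infty\sigma^{1-\alpha}e^{-\lambda\sigma}\left[(r/\sigma)^{1-\alpha}\,r_\sigma\,\tilde a(t-r)\right]d\sigma .
$$
The functions $r/\sigma$ and $r_\sigma$ lie between $1/2$ and $2$, have bounded derivatives, and equal $1/\Theta_t$ at $\sigma=0$. Taylor's formula in $\sigma$ for the expression in brackets gives \eqref{leib} and the value of $P_0$. The coefficient of $\lambda^{\alpha-1}a_t$ is $2(\Theta_t)^{\alpha-1}-(2-\alpha)(\Theta_t)^{\alpha-1}$. $\qquad\blacksquare$

\medskip
{\bf 3.3. Construction.} We use the following condition.
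\begin{description}
\item[(S)] The metrics $g(t)$, $0\le t\le T$, extend to a smooth family of simple metrics on the closure of a smooth bounded domain $\Omega'\supset\overline\Omega$.
\end{description}
For $A=I$ it holds for every $\Omega$. It also holds if each $g(t)$ is simple on $\overline\Omega$, since simplicity is stable under small perturbations \cite{PSU}.

Fix $y\in\overline{\Omega'}\setminus\overline\Omega$. Let $d(t,x)$ be the $g(t)$-distance from $y$ to $x$, and let $r=d$, $\omega\in S^{n-1}$ be geodesic polar coordinates centered at $y$. They are smooth on $\overline Q$. We have $|\nabla d|_g=1$, and the vector field $X=A\nabla d\cdot\nabla$ equals $\partial_r$. Define $\mathcal J$ by $(\det g)^{1/2}dx=\mathcal J\,dr\,d\omega$.

The operator $X$ has a continuous right inverse in $C^\infty(\overline Q)$ which does not enlarge supports in $t$. Indeed, one extends a function in $x$ by a fixed linear extension operator, cuts it off near $y$, and integrates in $r$. Using an integrating factor, we get such an inverse for
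$$
\mathcal T=2X+(\B d-cd).
$$
Let $\mathcal T_*$ be the similar operator for $\B^*$.

Write $\B=\Delta_g+2B+c$, where $\Delta_g$ is the Laplace-Beltrami operator and $B$ is a vector field. Let $\eta$ be any smooth real solution of $X\eta=Bd$ on $\overline Q$. Since $\Delta_gd=\partial_r\log\mathcal J$, the functions
\begin{equation}\label{amp}
a_0=\chi\,\mathcal J^{-1/2}e^{-\eta},\qquad a_0^*=\chi^*(\det g)^{1/2}\mathcal J^{-1/2}e^{\eta}
\end{equation}
satisfy $\mathcal Ta_0=0$, $\mathcal T_*a_0^*=0$. Here $\chi(t,\omega)$, $\chi^*(t,\omega)$ are arbitrary smooth functions vanishing near $t=0$ and $t=T$.

\begin{prop}
Assume {\rm(S)}, and let $\theta\in C^\infty[0,T]$ be real, $N>0$. There is a function $\varphi=d+\theta+O(\varepsilon)$, independent of $b$ and $c$, and there are amplitudes $a=a_0+o(1)$, $a^*=a_0^*+o(1)$ vanishing near $t=0,T$ (all the asymptotics are in $C^\infty(\overline Q)$), such that $U=e^\Phi a$ and $U^*=e^{-\Phi}a^*$ satisfy
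\begin{equation}\label{appr}
|LU|\le C\lambda^{-N}e^\Phi,\qquad|L^*U^*|\le C\lambda^{-N}e^{-\Phi}.
\end{equation}
Moreover, there are $w\in C_+^\infty$, $w^*\in C_-^\infty$ vanishing on $\Sigma$, such that $L(U+w)=0$, $L^*(U^*+w^*)=0$, and
\begin{equation}\label{tr}
\Big|\int\limits_\Sigma e^{-\Phi}\psi\,\partial_\nu w\,dS\,dt\Big|+\Big|\int\limits_\Sigma e^{\Phi}\psi\,\partial_\nu w^*\,dS\,dt\Big|\le C\lambda^{2-N}\|\psi\|_{C^2}
\end{equation}
for all $\psi\in C_0^\infty(\Sigma)$.
\end{prop}

{\it Proof}. Fix $J$ with $\kappa^2\varepsilon^J\le\lambda^{-N}$. We seek $\varphi=\sum_{j<J}\varepsilon^j\varphi_j$, $\varphi_0=d+\theta$, such that
\begin{equation}\label{eik}
(1+\varepsilon\varphi_t)^\alpha-|\nabla\varphi|_g^2=O(\varepsilon^J).
\end{equation}
The terms of order zero in $\varepsilon$ cancel. The coefficient of $\varepsilon^j$ is $-2X\varphi_j$ plus an expression in $\varphi_0,\ldots,\varphi_{j-1}$, so the $\varphi_j$ are found successively.

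By \eqref{leib}, \eqref{eik}, and the equality $\lambda^{\alpha-1}=\kappa\varepsilon$,
\begin{multline*}
e^{-\Phi}L(e^\Phi a)=\kappa\varepsilon\sum_{j=1}^{J-1}\lambda^{1-j}P_ja-\kappa\left[2A\nabla\varphi\cdot\nabla a+(\B\varphi-c\varphi)a\right]-\B a+O(\lambda^{-N})\\
=-\kappa(\mathcal T+\mathcal R)a+O(\lambda^{-N}).
\end{multline*}
Here $\mathcal R$ is a differential operator of a fixed order, with coefficients $O(\varepsilon+\kappa^{-1})$ in $C^\infty(\overline Q)$. Take $a=\sum_{k=0}^K(-\mathcal T^{-1}\mathcal R)^ka_0$. Then $(\mathcal T+\mathcal R)a=O((\varepsilon+\kappa^{-1})^{K+1})$, which gives the first inequality in \eqref{appr} for large $K$.

Let $w$ solve $Lw=-LU$ according to Proposition 1. By \eqref{eik}, Proposition 3 applies, so that $\|e^{-\Phi}w\|\le C\lambda^{-N}$. Extend $\psi$ to $\overline Q$ with the same support in $t$ and a comparable $C^2$-norm, and put $v=e^{-\Phi}\psi$. The derivative in $L^*$ involves only later times, and $\Phi$ increases in $t$. Therefore $|L^*v|\le C\lambda^2e^{-\Phi}\|\psi\|_{C^2}$. The formula \eqref{green} for $w$ and $v$ now gives the bound for the first term in \eqref{tr}.

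After time reflection, $-\Phi$ becomes $\lambda t-\kappa\varphi(T-t,x)$ up to a constant, and \eqref{eik} is preserved. Hence the same argument applies to $L^*$. $\qquad\blacksquare$

\section{Uniqueness Theorems}

{\bf 4.1. The order and the boundary distances.} Suppose that $\Lambda_1=\Lambda_2$ and both equations satisfy (S). Construct $U=e^{\Phi_1}a$ for $L_1$ and $U^*=e^{-\Phi_2}a^*$ for $L_2^*$, with the same $\lambda$ and $y$. The corrections $w,w^*$ vanish on $\Sigma$. So \eqref{G}, and \eqref{tr} with $\psi=\frac{m_1}{m_2}e^{\Phi_1-\Phi_2}a^*$ and $\psi=e^{\Phi_1-\Phi_2}a$, give
\begin{equation}\label{key}
|G(U,U^*)|\le C\lambda^{4-N}\max_{\overline\Sigma}e^{\Phi_1-\Phi_2}.
\end{equation}
We fix $N=n+5$. The idea of recovering boundary distances from such a boundary identity by a maximality argument is due, for the heat equation, to Feizmohammadi \cite{Fe}.

\begin{teo}
Let $\Lambda_1=\Lambda_2$. If both equations satisfy {\rm(S)}, then $\alpha_1=\alpha_2$. If all the metrics $g_1(t)$, $g_2(t)$ are simple on $\overline\Omega$, then, for each $t$, they define the same distances between points of $\partial\Omega$.
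\end{teo}

{\it Proof}. We may assume that $\alpha_1\ge\alpha_2$. Let $\vartheta=\lim\kappa_2/\kappa_1$, which equals 1 for equal orders and 0 otherwise. Fix $t_0\in(0,T)$. Take $\chi=\chi^*$ depending only on $t$ and equal to 1 near $t_0$, and take $\theta_1=-R(t-t_0)^2$, $\theta_2=0$. Then, in $C^1(\overline\Sigma)$,
$$
E\overset{\text{def}}{=}\Phi_1-\Phi_2=\kappa_1(F+o(1)),\qquad F=d_1-\vartheta d_2-R(t-t_0)^2,
$$
and
$$
G(U,U^*)=\kappa_1\int\limits_\Sigma e^E(H+o(1))\,dS\,dt,\qquad H=\left(\frac{m_1}{m_2}\partial_{\nu_1}d_1+\vartheta\partial_{\nu_2}d_2\right)a_0a_0^* .
$$
Let $Z$ be the set where $F|_{\overline\Sigma}$ attains its maximum. For large $R$ we have $\chi=1$ on $Z$, so that $a_0a_0^*>0$ there.

We claim that $H$ cannot be positive on the whole of $Z$. Otherwise, for some $\delta>0$, we have $H\ge\delta$ on the set $\{F\ge\max F-\delta\}$. For large $\lambda$, this set contains the $\kappa_1^{-1}$-neighborhood of a maximum point of $E$, where $E\ge\max E-C$. Hence it contributes at least $C^{-1}\kappa_1^{1-n}e^{\max E}$ to $G(U,U^*)$. The rest of $\Sigma$ contributes $O(\kappa_1e^{\max E-\delta\kappa_1/2})$. This contradicts \eqref{key}.

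Suppose that $\vartheta=0$ and $(t,x)\in Z$. The function $d_1(t,\cdot)$ has no critical points on $\overline\Omega$. So $x$ is its maximum point on $\overline\Omega$, and $\nabla d_1$ is a positive multiple of $\n$ there. Thus $H>0$ on $Z$, which is impossible. Therefore $\alpha_1=\alpha_2$.

Let the metrics be simple. Suppose that, for some $x_0,y_0\in\partial\Omega$, the $g_1(t_0)$-distance exceeds the $g_2(t_0)$-distance by $3\delta>0$. Choose a neighborhood $O$ of $y_0$ whose $g_1(t)$-diameter is less than $\delta$ for all $t$. If $y\in O\setminus\overline\Omega$ is close to $y_0$, then $F(t_0,x_0)>2\delta$, while $F(t,x)<\delta$ for $x\in O$. Thus $Z\subset[0,T]\times(\partial\Omega\setminus O)$.

By strict convexity, the geodesics from $y_0$ reach the other points of $\partial\Omega$ transversally, from the inside. So $\partial_{\nu_j}d_j>0$, $j=1,2$, on the above compact set if $y=y_0$, and hence also if $y$ is close to $y_0$. Again $H>0$ on $Z$, a contradiction. Interchanging the equations and using continuity in $t$, we complete the proof. $\qquad\blacksquare$

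\medskip
Two simple metrics with the same boundary distances coincide if they are conformal (Mukhometov's theorem; see \cite{Cr,PSU}). If $n=2$, they are always isometric by a diffeomorphism fixing the boundary \cite{PU}. Thus, in the plane, $\Lambda$ determines each simple anisotropic metric $g(t)$ up to such an isometry.

\medskip
{\bf 4.2. Lower order coefficients.} We need the injectivity of the geodesic ray transform for a simple metric on $\overline{\Omega'}$ \cite{StU}. Namely, a compactly supported $L^2$-function whose integrals over almost all maximal geodesics vanish is zero, and a compactly supported $L^2$ one-form with this property equals $dh$ with $h\in H_0^1(\Omega')$.

\begin{teo}
Suppose that $\partial\Omega$ is connected, $A_1=A_2$, and {\rm(S)} holds. Then $\Lambda_1=\Lambda_2$ if and only if $\alpha_1=\alpha_2$, $m_1=m_2$, and
$$
\B_2=e^{-h}\B_1e^h
$$
for a function $h\in C^\infty(\overline\Omega)$, independent of $t$, with $h=0$ and $\nabla h=0$ on $\partial\Omega$.
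\end{teo}

{\it Proof}. The conditions are sufficient, because $u\mapsto e^{-h}u$ transforms solutions into solutions and preserves the Cauchy data on $\Sigma$.

Let $\Lambda_1=\Lambda_2$. By Theorem 1 and Proposition 2, $\alpha_1=\alpha_2=\alpha$ and $m_1=m_2$. Hence $G$ is the right-hand side of \eqref{green} for $L_2$. We take $\theta=0$ and $\Phi_1=\Phi_2$. By \eqref{appr} and \eqref{key},
\begin{equation}\label{int}
\int\limits_QU^*L_2(e^{-h}U)\,dx\,dt=O(\lambda^{-2})
\end{equation}
for every $h\in C^\infty(\overline Q)$ vanishing on $\Sigma$ together with its gradient. In \eqref{amp} we take $\chi^*=1$ on the support of $\chi$, so that
$$
a_0a_0^*\,dx=\chi e^{\eta_2-\eta_1}dr\,d\omega .
$$

First let $h=0$. Put $F=(B_2-B_1)d$. Since $L_2U=L_1U+(\B_1-\B_2)U$, dividing \eqref{int} by $\kappa$ we get in the limit
$$
\int\chi\,1_\Omega F\,e^{\eta_2-\eta_1}\,dr\,d\omega\,dt=0 .
$$
We may choose $\eta_2-\eta_1=\int_0^r\tilde F\,dr$, where $\tilde F$ is any smooth extension of $F$ vanishing near $y$. Let $\tilde F$ tend boundedly to $1_{\overline\Omega}F$. The integrand becomes a derivative in $r$, and
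$$
\int\chi(t,\omega)\left(\exp\int1_\Omega F\,dr-1\right)d\omega\,dt=0 .
$$
Thus $\int1_\Omega F\,dr=0$ for almost all $(t,\omega)$. The integral of this expression against a smooth function of $\omega$ is continuous in $t$. So the equality holds for each $t$ and almost all $\omega$.

As $y\in\partial\Omega'$ is arbitrary, the one-form corresponding to $1_\Omega(B_2-B_1)$ has zero ray transform. Hence $1_\Omega(B_2-B_1)=A\nabla h$ with $h(t,\cdot)\in H_0^1(\Omega')$. The set $\Omega'\setminus\overline\Omega$ is connected, so that $h=0$ there and on $\Sigma$. Integrating $\nabla h$ along paths from a boundary point, we see that $h\in C^\infty(\overline Q)$. Now
$$
W=e^{-h}\B_1e^h-\B_2
$$
is a multiplication operator, and $\nabla h=0$ on $\Sigma$ by Proposition 2.

Use this $h$ in \eqref{int}, and take $\eta_2=\eta_1+h$. We have
$$
L_2(e^{-h}U)=e^{-h}L_1U+[\D,e^{-h}]U+We^{-h}U .
$$
Therefore $I_1+I_2=O(\lambda^{-2})$, where, by Proposition 4,
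\begin{gather*}
I_1=\int\limits_QU^*[\D,e^{-h}]U\,dx\,dt=-\alpha\lambda^{\alpha-1}\left(\int\chi\,1_\Omega h_t\,dr\,d\omega\,dt+o(1)\right),\\
I_2=\int\limits_QU^*We^{-h}U\,dx\,dt=\int\chi\,1_\Omega W\,dr\,d\omega\,dt+o(1).
\end{gather*}
If $\alpha>1$, the leading term shows that the ray transform of $1_\Omega h_t$ vanishes, whence $h_t=0$. Then $I_1=0$ identically, and the formula for $I_2$ gives $W=0$. If $\alpha<1$, we get first $W=0$. Then $I_2=0$ identically, and the formula for $I_1$ gives $h_t=0$. $\qquad\blacksquare$

\medskip
In particular, $c$ is determined uniquely if $b$ is known. For the heat equation, $I_1$ and $I_2$ have the same order, and $h$ may indeed depend on $t$. The memory removes this freedom.

\medskip
{\it Remark}. For $\B_j=\Delta+c_j$, $m_j=1$, uniqueness holds for all $c_j\in L^\infty(Q)$ and every $\Omega$. By Proposition 1, functions from $C_+^\infty$ are dense in $\mathcal H$, so that \eqref{green} and \eqref{en} extend to $\mathcal H$ and to its time reflection. By the Neumann series, invertibility of $L$ and the estimate \eqref{en} persist after adding a bounded potential. Take $\varphi=\omega\cdot x$, $|\omega|=1$, and $\xi\perp\omega$. By \eqref{leib}, the amplitudes $\chi(t)e^{i\xi\cdot x}$ and $\chi^*(t)$ produce errors $O(1+\lambda^{\alpha-1})=o(\kappa)$. This gives solutions
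$$
u=e^\Phi(\chi e^{i\xi\cdot x}+o(1)),\qquad v=e^{-\Phi}(\chi^*+o(1))
$$
of $L_1u=0$, $L_2^*v=0$, with remainders small in $L^2(Q)$. The Green formula gives $\int_Q(c_1-c_2)uv\,dx\,dt=0$, and in the limit $c_1=c_2$.

\section{Isotropic Media}

{\bf 5.1. Uniqueness conditions.} Let $\ell=3/2$ if $n\ge3$, and $\ell=1$ if $n=2$. We consider two equations \eqref{iso} with positive $\rho_j,\gamma_j\in C^\infty(\overline Q)$, satisfying one of the following conditions.
\begin{description}
\item[(A)] The metrics $(\rho_j/\gamma_j)(t,x)\,dx^2$, $j=1,2$, are simple on $\overline\Omega$ for all $t\in[0,T]$.
\item[(B)] For some $s\ge1$ with $\alpha_1s<\ell$, $\alpha_2s<\ell$, and for all $t$, all $k\ge0$, and $j=1,2$,
$$
\|\partial_t^k\rho_j(t,\cdot)\|_{C^3(\overline\Omega)}+\|\partial_t^k\gamma_j(t,\cdot)\|_{C^3(\overline\Omega)}\le C^{k+1}(k!)^s .
$$
\end{description}

\begin{teo}
Suppose that {\rm(A)} or {\rm(B)} holds. If $\Lambda_1=\Lambda_2$, then $\alpha_1=\alpha_2$, $\rho_1=\rho_2$, and $\gamma_1=\gamma_2$ on $Q$.
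\end{teo}

{\it Proof in case} (A). By Theorem 1 and Mukhometov's theorem, $\alpha_1=\alpha_2$ and $\rho_1/\gamma_1=\rho_2/\gamma_2$. A simple domain is diffeomorphic to a ball, so that Theorem 2 gives $\B_2=e^{-h}\B_1e^h$. Since $\B_21=0$, we have $\dv(\gamma_1\nabla e^h)=0$, with $e^h=1$ on $\partial\Omega$. Hence $h=0$, and $\nabla\log\gamma_1=\nabla\log\gamma_2$. It remains to use Proposition 2(ii). $\qquad\blacksquare$

\medskip
In case (B) we may assume that $s>1$. The substitution $u=\gamma^{-1/2}w$ transforms \eqref{iso} into
\begin{equation}\label{li}
\Delta w=\Z w,\qquad\Z w=\rho\gamma^{-1/2}\D(\gamma^{-1/2}w)+Vw,\quad V=\gamma^{-1/2}\Delta\gamma^{1/2}.
\end{equation}
We solve \eqref{li} by iterations starting from the harmonic exponentials of Sylvester and Uhlmann \cite{SyU} and of Bukhgeim \cite{Bu}. Each step loses $\alpha$ time derivatives. As in \cite{K}, the loss in time is paid for by a change of the exponential factor. Here the change is a convexification of the weight (compare \cite{KSU}), which we make stronger at every step.

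\medskip
{\bf 5.2. Right inverses.} Let $O=\{|x|<R\}\supset\overline\Omega$, $\tau\ge1$. We use the following phases $S$ and weights $\psi\ge0$.

If $n\ge3$, then $S=\zeta\cdot x$, where $\zeta\in\mathbb C^n$, $\zeta\cdot\zeta=0$, $\operatorname{Re}\zeta=\tau\omega$, $|\omega|=1$, and $\psi=\frac12(\omega\cdot x+R+1)^2$.

If $n=2$, then $S=\tau(z-z_0)^2$ or $S=-\tau(\bar z-\bar z_0)^2$, where $z=x_1+ix_2$, $z_0\in\Omega$, and $\psi=|x|^2$.

In each case $e^S$ is harmonic. Denote $\Delta_S=e^{-S}\Delta e^S$ and $\|f\|_k=\|e^{-k\psi}f\|_{L^2(O)}$. Then
\begin{equation}\label{mon}
\|f\|_{k}\le\|f\|_{k-1},\qquad\|f\|_0\le C^k\|f\|_k .
\end{equation}

\begin{prop}
For each $k\ge1$, the operator $\Delta_S$ has a linear right inverse $R_k$ on $L^2(O)$ with $\|R_kf\|_k\le\mu_k^{-1}\|f\|_k$, where $\mu_k=k^{1/2}(\tau+k)^{\ell-1/2}$.
\end{prop}

{\it Proof}. Let $\phi=\operatorname{Re}S+k\psi$. By duality, taking the solution of minimal norm, it suffices to prove that
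\begin{equation}\label{car}
\|e^\phi\Delta v\|\ge\mu_k\|e^\phi v\|,\quad v\in C_0^\infty(O).
\end{equation}
We use the one-dimensional identity, valid for real $q$ and compactly supported $f$,
\begin{equation}\label{one}
\|f'-qf\|^2=\|f'\|^2+\|qf\|^2+\int q'|f|^2 .
\end{equation}

Let $n\ge3$. We may assume that $\omega=(1,0,\ldots,0)$. After the Fourier transform in the remaining variables, $e^\phi\Delta e^{-\phi}$ becomes
$$
(\partial_1-\phi'-|\xi'|)(\partial_1-\phi'+|\xi'|).
$$
For $|x_1|<R$ we have $\phi'\ge\tau+k$ and $\phi''=k$. By \eqref{one}, the first factor is bounded below by $\tau+k$ and the second by $k^{1/2}$.

Let $n=2$. It suffices to consider real $v$. The operator $P=\bar\partial-\phi_{\bar z}$ satisfies $P^*P-PP^*=\frac12\Delta\phi=2k$. Hence
$$
\|e^\phi\Delta v\|^2=16\|P(e^\phi\partial v)\|^2\ge8k\|e^\phi\nabla v\|^2 .
$$
For one of the two coordinates, $\partial^2\phi/\partial x_i^2=2(\tau+k)$. So $\|e^\phi\nabla v\|^2\ge2(\tau+k)\|e^\phi v\|^2$ by \eqref{one}, and \eqref{car} follows. $\qquad\blacksquare$

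\medskip
For $n=2$, the first iteration requires Bukhgeim's explicit inverse. Let $E=\exp\{2i\tau\operatorname{Im}(z-z_0)^2\}$, and let $\partial^{-1},\bar\partial^{-1}$ be the Cauchy transforms. It is known \cite{AFR} that
$$
\|Ef\|_{H^{-\delta}(\mathbb R^2)}\le C\tau^{-\delta}\|f\|_{H^\delta(\mathbb R^2)},\quad0\le\delta<1 .
$$
Therefore, for $f$ supported in $O$,
\begin{equation}\label{afr}
\|\partial^{-1}(Ef)\|_{L^2(O)}+\|\bar\partial^{-1}(Ef)\|_{L^2(O)}\le C\tau^{-\delta}\|f\|_{H^\delta}.
\end{equation}
For $S=\tau(z-z_0)^2$ we have $\Delta_S=4E^{-1}\partial E\bar\partial$, and we redefine
\begin{equation}\label{R1}
R_1f=\tfrac14\bar\partial^{-1}\left(1_OE^{-1}\partial^{-1}(Ef)\right).
\end{equation}
For the other phase, $\partial$ and $\bar\partial$ are interchanged. Thus, in every dimension,
\begin{equation}\label{first}
\|R_1f\|_0\le C\tau^{-3/4}\|f\|_{H^1},\quad f\in H_0^1(O).
\end{equation}

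\medskip
{\bf 5.3. Iterations.} Gevrey classes are closed under multiplication and composition with analytic functions. Hence $\rho\gamma^{-1/2}$, $\gamma^{-1/2}$, and $V$ are of Gevrey order $s$ in $t$, with values in $C^1(\overline\Omega)$. We extend these three functions in $x$ by a fixed linear operator, bounded in all the $C^k$-norms, to smooth functions with compact support in $O$. The Gevrey property is preserved.

\begin{prop}
Let $\chi\in C_0^\infty(0,T)$ be of Gevrey order $s$, where $\alpha s<\ell$. The equation \eqref{li} has a solution $w=e^S(\chi+r_1+r)\in C_+^\infty(\overline Q)$, where $r_1=R_1\Z\chi$, and
$$
r_1=O(\tau^{-3/4}),\quad r=O(\tau^{-5/4})\qquad\text{in }C^\infty([0,T];L^2(O)).
$$
\end{prop}

{\it Proof}. We work in a scale of Banach spaces, as in Ovsyannikov's method. For $f$ vanishing near $t=0$, put
$$
|f|_{\sigma,k}=\sum_{j=0}^\infty\frac{\sigma^j}{(j!)^s}M_j,\qquad M_j=\sup_t\|\partial_t^jf(t)\|_k .
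$$
Choose $\sigma_0>0$ so that the similar sums for $\chi$ and for the three coefficients, formed with $C^1$-norms in $x$, converge at $\sigma=3\sigma_0$. Since $\binom ji\le\binom ji^s$, multiplication by the coefficients is bounded in $|\cdot|_{\sigma,k}$, uniformly in $k$ and $\sigma\le3\sigma_0$.

Split the integral \eqref{def} by a smooth cutoff at $r\sim1/p$, and integrate by parts twice in the part with large $r$. This gives, for every $p>0$,
$$
\sup_t\|\partial_t^j\D f\|_k\le C(p^\alpha M_j+p^{\alpha-2}M_{j+2}).
$$
Take $p=(j+2)^s$, so that $p^{-2}(j!)^{-s}\le((j+2)!)^{-s}$. For $\sigma_0\le\sigma'<\sigma\le3\sigma_0$ we have $(j+2)^{\alpha s}(\sigma'/\sigma)^j\le C(\sigma-\sigma')^{-\alpha s}$. Summing in $j$ we obtain
\begin{equation}\label{ovs}
|\Z f|_{\sigma',k}\le C(\sigma-\sigma')^{-\alpha s}|f|_{\sigma,k},
\end{equation}
with $C$ independent of $k$. The same estimate holds with the norm of $H^1(O)$ in place of $\|\cdot\|_k$. The operators $R_k$ commute with $\partial_t$, so that $|r_1|_{2\sigma_0,0}\le C\tau^{-3/4}$ by \eqref{first}.

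Put $r_k=R_k\Z r_{k-1}$ for $k\ge2$. To estimate $r_k$, divide $[\sigma_0,2\sigma_0]$ into $k-1$ equal parts, and use \eqref{ovs}, \eqref{mon}, and Proposition 6 at each step. Since $\mu_2\ge\tau^{1/2}$ and $\mu_i\ge i^\ell$,
$$
|r_k|_{\sigma_0,0}\le\frac{C^kk^{\alpha sk}}{\mu_2\cdots\mu_k}\,\tau^{-3/4}\le C_1^k\,(k!)^{\alpha s-\ell}\,\tau^{-5/4}.
$$
As $\alpha s<\ell$, the series $r=\sum_{k\ge2}r_k$ converges and has the required bound. All its terms vanish before the support of $\chi$.

We have $\Delta_S\chi=0$, and $\Z$ commutes with multiplication by $e^S$. Hence $w$ solves \eqref{li} in $(0,T)\times O$. By interior elliptic regularity, applied repeatedly to \eqref{li} and its time derivatives, $w$ is smooth on $\overline Q$. $\qquad\blacksquare$

\medskip
After time reflection, the formal adjoint $\Z^*$ has the same structure as $\Z$. So Proposition 7 also gives solutions $w^*\in C_-^\infty$ of the equation $\Delta w^*=\Z^*w^*$.

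\medskip
{\bf 5.4. Proof of Theorem 3 in case (B).} Take solutions
$$
w=e^S(\chi+r_1+r),\qquad w^*=e^{S^*}(\chi^*+r_1^*+r^*)
$$
of $\Delta w=\Z_1w$ and $\Delta w^*=\Z_2^*w^*$. Let $u_2\in C_+^\infty$ solve the second equation \eqref{iso} with the boundary values $\gamma_1^{-1/2}w$. By the equality $\Lambda_1=\Lambda_2$ and Proposition 2(ii), the function $w-\gamma_2^{1/2}u_2$ has zero Cauchy data on $\Sigma$. The operator $\Delta-\Z_2$ transforms it into $(\Z_1-\Z_2)w$. Multiplying by $w^*$ and integrating by parts, we get
\begin{equation}\label{al}
\int\limits_Qw^*(\Z_1-\Z_2)w\,dx\,dt=0 .
\end{equation}
Let us deduce that the function
$$
F(x)=1_\Omega(x)\int\limits_0^T\chi^*(\Z_1-\Z_2)\chi\,dt
$$
vanishes.

If $n\ge3$, fix $\xi\in\mathbb R^n$ and orthonormal vectors $\omega,\omega'$ orthogonal to $\xi$. Take the phases corresponding to
$$
\zeta,\zeta^*=\frac{i\xi}2\pm\left(\tau\omega+i\sqrt{\tau^2-|\xi|^2/4}\;\omega'\right).
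$$
As $\tau\to\infty$, \eqref{al} gives $\int e^{i\xi\cdot x}F\,dx=0$. Hence $F=0$.

If $n=2$, take $S=\tau(z-z_0)^2$, $S^*=-\bar S$, so that $e^{S+S^*}=E$. The terms of \eqref{al} containing $r$, or $r^*$, or both $r_1$ and $r_1^*$, are $O(\tau^{-5/4})$. The term containing only $r_1$ is the time integral of $\int Eqr_1\,dx$, where $q=1_\Omega(\Z_1-\Z_2)^*\chi^*$ is bounded in $H^{1/3}(\mathbb R^2)$. By \eqref{R1} and \eqref{afr},
$$
\int Eqr_1\,dx=-\frac14\int\limits_O\bar\partial^{-1}(Eq)\,E^{-1}\,\partial^{-1}(E\Z_1\chi)\,dx=O(\tau^{-1/3-3/4}).
$$
The term containing only $r_1^*$ is estimated in the same way. Therefore $\frac{2\tau}\pi\int EF\,dx\to0$ for every $z_0\in\Omega$. As a function of $z_0$, this expression is obtained from $F$ by a Fourier multiplier of modulus 1 which tends to 1 pointwise. So it converges to $F$ in $L^2(\mathbb R^2)$, and again $F=0$.

Gevrey functions of order $s>1$ are dense in $C_0^\infty(0,T)$. Thus, for each $x\in\Omega$, the operators $\Z_1$ and $\Z_2$ agree on $C_0^\infty(0,T)$. For $t'<t$, their kernels are
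$$
\frac{\rho_j(t,x)\,(t-t')^{-1-\alpha_j}}{\Gamma(-\alpha_j)\,[\gamma_j(t,x)\gamma_j(t',x)]^{1/2}},
$$
and they do not vanish, because $\alpha_j\ne1$. Letting $t'\to t$ we find that $\alpha_1=\alpha_2$ and $\rho_1/\gamma_1=\rho_2/\gamma_2$. The equality of the kernels then shows that $\gamma_1/\gamma_2$ does not depend on $t$. Hence the fractional parts of $\Z_1$ and $\Z_2$ coincide, so that $V_1=V_2$.

Finally, the function $v=(\gamma_2/\gamma_1)^{1/2}$ equals 1 on $\partial\Omega$ and satisfies
$$
\dv(\gamma_1\nabla v)=\gamma_1^{1/2}(\Delta-V_1)\gamma_2^{1/2}=0 .
$$
Therefore $v=1$, $\gamma_1=\gamma_2$, and $\rho_1=\rho_2$. $\qquad\blacksquare$

\end{document}
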